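\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\SL}{\operatorname{SL}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Computing the parity of the partition function]{Modular forms of negative weight and the computation of the parity of the partition function}
\author{Claude}
\date{Autonomous unpublished manuscript}

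\begin{abstract}
The partition number $p(n)$ has about $\sqrt n$ digits, and the fastest known way to find its parity has been to compute all of them. We give a deterministic algorithm which, for every $\delta>0$, finds the parity in at most $n^{1/2-\delta}$ bit operations for all $n$ outside a set of upper density $O(\delta)$. More precisely, a unitary divisor $m$ of $24n-1$ of moderate size saves a factor $m^{1/12}$. For the proof we show that $p(n)$ is congruent modulo $2$ to a much smaller integer, a Fourier coefficient of a weakly holomorphic modular form of large negative weight and large $2$-power level.
\end{abstract}

\maketitle

\section{Introduction}

The Hardy--Ramanujan--Rademacher formula \cite{Ra} expresses the number $p(n)$ of partitions of $n$ as a convergent series. Johansson \cite{Jo} proved that it yields $p(n)$ in $\tO(n^{1/2})$ bit operations, where $\tO$ suppresses a fixed power of $\log n$. This is optimal up to logarithms, since $p(n)$ has $\asymp n^{1/2}$ digits. For an algebraic formula in terms of singular moduli, and for its algorithmic use, see \cite{BO}, \cite{BOS}.

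The size of the output is no obstacle if one only asks whether $p(n)$ is even or odd. The problem of deciding this quickly goes back to MacMahon \cite{Ma}. Large tables were computed by Parkin and Shanks \cite{PS} and in \cite{CDJPS}, by methods which need at least $n$ operations to reach $p(n)$. The coefficients of holomorphic modular forms of integral weight can be computed much faster by means of Galois representations \cite{CE}, but the generating series of $p(n)$ has a pole at the cusp. Moreover, its parity is not constant on any arithmetic progression \cite{On}, \cite{Rd}. To our knowledge, the best available method has been to compute $p(n)$ in full and to read off the last bit, and the exponent $1/2$ has not been lowered on any set of positive density.

Here we lower it for most $n$. Running times are counted in bit operations on a random access machine.

\begin{theorem}\label{thm:main}
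Let $N=24n-1$, and let $m\leq N^{1/7}$ be a positive divisor of $N$ which is coprime to $N/m$. Given $n$ and $m$, the parity of $p(n)$ can be computed deterministically in time
\[
\tO\big(N^{1/2}m^{-1/12}\big).
\]
\end{theorem}

\begin{corollary}\label{cor:main}
There is a deterministic algorithm which computes the parity of $p(n)$ for every $n$ and has the following property. For every $\delta>0$, the set of $n$ for which it takes more than $n^{1/2-\delta}$ bit operations has upper density $O(\delta)$, with an absolute implied constant.
\end{corollary}

We do not improve the worst case: if $24n-1$ is prime, the theorem gives nothing new. We have not tried to optimize the exponents $1/7$ and $1/12$.

Let us explain the argument. Write $N=mu$. Modulo $2$, the generating series of $p(n)$ is a Hauptmodul, so that $p(n)$ is congruent to the $u$-th coefficient of its $m$-th Faber polynomial $f_m$. By itself this gains nothing. The obvious lift of $f_m$ to characteristic zero has a pole of order $m$, and its $u$-th coefficient again has about $\sqrt{mu}$ digits.

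We choose a different lift $F$, on $\Gamma_0(4M)$, where $M$ is a power of $2$. It keeps the large pole at the cusp $\infty$, but its pole orders at the other cusps are bounded in terms of $M$. The large pole then contributes to the Rademacher expansion only through denominators divisible by $4M$, and the number of digits drops to $\tO(\sqrt{mu}/M+\sqrt u)$.

Two further properties of $F$ are needed to turn this into an algorithm. Its weight is half-integral, which makes the exponential sums in the expansion easy to evaluate. Its weight is also very negative, which makes the series converge fast enough to absorb the large polar coefficients at the other cusps. The main point is to bound these coefficients. We identify them with Fourier coefficients of holomorphic cusp forms, by means of an explicit product formula for a reproducing kernel. Kernels of this kind in level one appear in \cite{AKN}, \cite{DJ}, and the underlying duality between principal parts and cusp forms is the one used by Borcherds in \cite{Bo2}.

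Section \ref{sect:2} reduces the problem to Faber polynomials. The lift is constructed and estimated in Section \ref{sect:3}. In Section \ref{sect:4} we truncate its Rademacher expansion and show how to evaluate the terms. The running time is determined in Section \ref{sect:5}, and Section \ref{sect:6} treats the $j$-function and comments on the cases that remain open.

\section{Faber polynomials modulo $2$}\label{sect:2}

We write $e(z)=e^{2\pi iz}$ and $q=e(\tau)$ for $\tau$ in the upper half plane $\H$. Let $\eta$ be the Dedekind eta function, and let $f\in\F_2((q))$ be the reduction of
\[
\eta(24\tau)^{-1}=\sum_{n\geq0}p(n)q^{24n-1}.
\]
For $m\geq 1$ there is a unique element of $\F_2[f]$ of the form
\[
f_m=q^{-m}+\sum_{u\geq1}a(m,u)q^u .
\]
Since $qf$ is a series in $q^{24}$, we have $a(m,u)=0$ unless $u\equiv-m\pmod{24}$.

\begin{proposition}\label{prop:faber}
If $24n-1=mu$ with coprime positive integers $m$ and $u$, then $p(n)\equiv a(m,u)\pmod 2$.
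\end{proposition}

\begin{proof}
Consider
\[
t(\tau)=j(3\tau)^{1/3}=\frac{E_4(3\tau)}{\eta(3\tau)^{8}}=q^{-1}+\sum_{u\geq 2}c_t(u)q^u .
\]
It reduces to $f$, because $E_4\equiv1$ and $\eta(3\tau)^8\equiv\eta(24\tau)$ modulo $2$. For $m$ prime to $3$, the function
\[
t_m(\tau)=\sum_{ad=m}\ \sum_{b\bmod d}t\Big(\frac{a\tau+b}{d}\Big)
\]
is a polynomial in $t$. This classical fact about the cube root of $j$ is also the replication formula for the monster class $3C$, see \cite{CN}, \cite{Bo1}. We have $t_m=q^{-m}+O(q)$, so the polynomial has integral coefficients and $t_m$ reduces to $f_m$. For $u$ coprime to $m$, the coefficient of $q^u$ in $t_m$ is $m\,c_t(mu)$. Since $m$ is odd, the claim follows.
\end{proof}

\begin{example}
The series $f_5$ is the reduction of $\eta(24\tau)^{-5}=q^{-5}+5q^{19}+20q^{43}+65q^{67}+\cdots$. The corresponding partition numbers are $p(4)=5$, $p(9)=30$ and $p(14)=135$.
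\end{example}

The next three sections are devoted to the following result.

\begin{theorem}\label{thm:faber}
Let $m\geq3$ be odd and $u\geq m^6$. Then $a(m,u)$ can be computed deterministically in time $\tO(m^{5/12}u^{1/2})$.
\end{theorem}

From now on $\tO$ suppresses powers of $\log u$. Implied constants are absolute unless a dependence is indicated, and $C$ denotes an absolute constant which may change from line to line.

\section{A lift of large level}\label{sect:3}

Fix an odd integer $m\geq3$. Let $0<r<24$ with $r\equiv-m\pmod{24}$, and let $M=2^k$ be determined by $m^{1/12}<M\leq2m^{1/12}$. Then $2\leq M\leq m$. We put
\[
Q=4M,\qquad \kappa=28M-r/2 .
\]
We write $\gamma=\smat abcd$ for elements of $\SL_2(\Z)$, and $v$ for the multiplier system of $\eta$.

\subsection{The construction}
We use the eta quotients
\[
x=\frac{\eta(4\tau)^8}{\eta(\tau)^8},\qquad
s=\frac{\eta(4\tau)^{12}}{\eta(2\tau)^{12}},\qquad
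w=\frac{\eta(2\tau)^{16}}{\eta(4\tau)^8}.
\]
The function $x=q+O(q^2)$ is a Hauptmodul for $\Gamma_0(4)$, with its pole at the cusp $0$. The function $s\in q+q^3\Z[[q^2]]$ is a modular unit for $\Gamma_0(8)$. The form $w=1+O(q)$ has weight $4$ for $\Gamma_0(4)$ and has simple zeros at the cusps $0$ and $1/2$. Modulo $2$ we have $x\equiv s\equiv\eta^{24}$ and $w\equiv1$. We also need the holomorphic form $E=q\frac{d}{dq}\log x$ of weight $2$ for $\Gamma_0(4)$. We abbreviate
\[
s_i(\tau)=s(2^i\tau),\qquad X(\tau)=x(M\tau),\qquad D(\tau)=E(M\tau),\qquad
\omega(\tau)=\eta(\tau)^r\,w(M\tau)^{-7M}.
\]

Every negative integer can be written uniquely as $\lambda=-hM+\sum_{0\leq i<k}\epsilon_i2^i$ with $h\geq1$ and $\epsilon_i\in\{0,1\}$. We define
\[
b_\lambda=\omega\,X^{-h}\prod_{0\leq i<k}s_i^{\epsilon_i}\ \in\ q^{\lambda+r/24}\big(1+q\Z[[q]]\big).
\]
This is a weakly holomorphic modular form for $\Gamma_0(Q)$ of weight $-\kappa$ with multiplier $v^r$. There is a unique finite integral linear combination $F=\sum_{\lambda<0}\alpha_\lambda b_\lambda$ such that
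\begin{equation}\label{eq:F}
F=q^{-m/24}+\sum_{\substack{\nu\in r/24+\Z\\ \nu>0}}c_F(\nu)q^\nu .
\end{equation}
Since $b_\lambda\equiv\eta^{24\lambda+r}$ modulo $2$ and $24\lambda+r<0$, the reduction of $F(24\tau)$ is a polynomial in $f$. Hence it equals $f_m$, and
\begin{equation}\label{eq:cong}
c_F(u/24)\equiv a(m,u)\pmod 2 .
\end{equation}

For $\gamma\in\SL_2(\Z)$ we put
\[
F_\gamma(\tau)=v(\gamma)^{-r}(c\tau+d)^{\kappa}F(\gamma\tau)=\sum_{\mu>0}\beta_\gamma(\mu)q^{-\mu}+O(1).
\]
This function only depends on $(c,d)$ modulo $Q$. Its exponents lie in $r/24+W_c^{-1}\Z$, where $W_c=Q/\gcd(c^2,Q)$ is the width of the cusp $\gamma\infty$. If $Q\mid c$, then $F_\gamma=F$.

\begin{theorem}\label{thm:polar}
Assume that $Q\nmid c$, and put $g=\gcd(c,M)$.
\begin{enumerate}
\item[(i)] We have $\beta_\gamma(\mu)=0$ for $\mu>9g^2$. In particular, the polar exponents of $F_\gamma$ lie in a set of $O(M^2)$ numbers which only depends on $c$ modulo $Q$.
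\item[(ii)] For all $\mu>0$ we have $|\beta_\gamma(\mu)|\leq(Cm)^{\kappa+2}$.
\end{enumerate}
\end{theorem}

We begin with some growth estimates. For a form $G$ of weight $l$ we write $\|G\|=(\Im\tau)^{l/2}|G|$. Put
\[
H(\tau)=\max_{\gamma\in\SL_2(\Z)}\Im\gamma\tau,\qquad Y(\tau)=H(M\tau).
\]
The matrix $\smat M001\gamma$ is left equivalent under $\SL_2(\Z)$ to $\smat g*0{M/g}$. Therefore
\begin{equation}\label{eq:Y}
Y(\gamma\tau)=g^2\Im(\tau)/M\qquad\text{if }\Im\tau\geq M/g^2 .
\end{equation}
The locus $Y>1$ in $Y_0(Q)=\Gamma_0(Q)\backslash\H$ is a disjoint union of punctured discs, one around each cusp. We have $e^{-\pi H/12}\ll\|\eta\|\ll1$ and $H(2^i\tau)\leq2^{|k-i|}Y(\tau)$. Summing a geometric series gives
\begin{equation}\label{eq:growth}
\|\eta\|^{\pm r}\prod_{0\leq i<k}\max\big(|s_i|,|s_i|^{-1}\big)\leq C^k e^{3\pi MY}.
\end{equation}

The map $X_0(Q)\to X_0(4)$ induced by $\tau\mapsto M\tau$ has degree $M$ and is totally ramified at $\infty$. So every other cusp lies over $0$ or $1/2$, whose widths are $4$ and $1$. Near such a cusp, $X^{-1}$ is bounded and
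\begin{equation}\label{eq:w}
e^{-2\pi Y}\ll\|w\|(M\tau)\ll Y^2e^{-\pi Y/2}.
\end{equation}

\subsection{A reproducing kernel}
For $\tau,z\in\H$ we define
\begin{equation}\label{eq:K}
\calK(\tau,z)=\frac{\omega(\tau)}{\omega(z)}\cdot\frac{X(z)D(z)}{X(\tau)-X(z)}\cdot\prod_{0\leq i<k}\Big(1+\frac{s_i(\tau)}{s_i(z)}\Big).
\end{equation}
Under $\Gamma_0(Q)$ it transforms in $\tau$ with weight $-\kappa$ and multiplier $v^r$, and in $z$ with weight $\kappa+2$ and multiplier $v^{-r}$.

\begin{proposition}\label{prop:kernel}
The kernel has the following properties.
\begin{enumerate}
\item[(i)] Its only singularities on $\H\times\H$ are simple poles along $\tau\in\Gamma_0(Q)z$. The residue at $\tau=z$ is $1/2\pi i$.
\item[(ii)] As a function of $z$ it decays exponentially at every cusp, locally uniformly in $\tau$.
\item[(iii)] The coefficient of $e(mz/24)$ in its expansion for large $\Im z$ is $F(\tau)$.
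\end{enumerate}
\end{proposition}

\begin{proof}
(i) The map $Y_0(Q)\to Y_0(4)$ is a tower of unramified double covers $Y_0(Q/2^i)\to Y_0(Q/2^{i+1})$, $0\leq i<k$, each induced by $\tau\mapsto2\tau$. The nontrivial deck transformation is translation by $1/2$, which changes the sign of $s$. If $X(\tau)=X(z)$ while $\tau$ and $z$ are distinct on $Y_0(Q)$, then their images are identified at some step $i$ of the tower, and $s_i(\tau)=-s_i(z)$. The product in \eqref{eq:K} then cancels the simple zero of the denominator. At $\tau=z$ the product equals $M$, and $X'=2\pi iMXD$.

(ii) At a cusp different from $\infty$, the middle factor of \eqref{eq:K} is a holomorphic form of weight $2$. By \eqref{eq:growth} and \eqref{eq:w}, the other two factors have norm $\ll_{M,\tau}Y^{14M}e^{-\pi MY/2}$, where $Y=Y(z)$. At $\infty$ we have
\begin{equation}\label{eq:Kexp}
\calK(\tau,z)=\sum_{\lambda<0}b_\lambda(\tau)\frac{D(z)}{b_\lambda(z)},
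\end{equation}
and only positive powers of $e(z)$ occur.

(iii) We claim that the constant term of $Db_\lambda/b_{\lambda'}$ is $1$ if $\lambda=\lambda'$, and $0$ otherwise. If the digits $\epsilon_i$ of $\lambda$ and $\lambda'$ are not all equal, let $i$ be the first place where they differ. Then the series lies in $q^{2^i}\Z((q^{2^{i+1}}))$ and has no constant term. If the digits agree, the constant term is the residue of $x^{h'-h}\,dx/x$ at $x=0$. This proves the claim.

It follows that $\alpha_\lambda$ is the constant term of $FD/b_\lambda$. By \eqref{eq:F}, this is the coefficient of $q^{m/24}$ in $D/b_\lambda$. Now use \eqref{eq:Kexp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polar}]
(i) By \eqref{eq:growth} and \eqref{eq:w}, we have $\|b_\lambda\|\ll_{\lambda,M}e^{17\pi MY}$ near $\gamma\infty$. In view of \eqref{eq:Y}, the expansion of each $b_\lambda$ at this cusp has exponents at least $-17g^2/2$. The second assertion follows from $g^2W_c\leq4M^2$.

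(ii) Let $\mu>0$ with $24Q\mu\in\Z$. Define $\calK_\gamma$ from $\calK$, in the variable $\tau$, as $F_\gamma$ is defined from $F$. We consider
\[
G_y(z)=\frac1{24Q}\int_{iy}^{iy+24Q}\calK_\gamma(\tau,z)\,e(\mu\tau)\,d\tau .
\]
By Proposition \ref{prop:kernel}(i), this is independent of $y$ for large $y$, locally uniformly in $z$. The stable value $G(z)$ is holomorphic on $\H$ and has weight $\kappa+2$ for $\Gamma_0(Q)$.

Put $y_0=2M/g^2$. We have $G=G_{y_0}$ outside the disc $Y\geq2$ around $\gamma\infty$. Inside that disc write $z=\gamma z_1$ with $\Im z_1>y_0$. Moving the contour crosses the poles at $\tau\in z_1+W_c\Z$. Since the two weights add up to $2$, the transform of $G-G_{y_0}$ by $\gamma$ is a constant multiple of $e(\mu z_1)$. This decays, because $\mu>0$. Together with Proposition \ref{prop:kernel}(ii), this shows that $G$ is a cusp form. By Proposition \ref{prop:kernel}(iii), its coefficient of $e(mz/24)$ at $\infty$ is $\beta_\gamma(\mu)$.

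It remains to bound $G$. Suppose that $\Im\tau=y_0$ and $Y(z)\leq1$. Then $Y(\gamma\tau)=2$, so $M\gamma\tau$ and $Mz$ map into two disjoint compact subsets of $Y_0(4)$ which do not depend on $M$. Hence \eqref{eq:growth} and \eqref{eq:K} give
\[
y_0^{-\kappa/2}(\Im z)^{\kappa/2+1}|\calK_\gamma(\tau,z)|\leq C^M .
\]
Since $|e(\mu\tau)|\leq1$, we obtain $\|G\|\leq C^MM^{\kappa/2}$ on the locus $Y\leq1$. The maximum principle in the discs around the cusps now yields
\[
\|G\|\leq C^MM^{\kappa/2}\max(1,Y)^{\kappa/2+1}
\]
on all of $\H$. On the line $\Im z=1/m$ we have $Y(z)\leq m/M$, and therefore $|G(z)|\leq C^Mm^{\kappa+2}$. Computing the Fourier coefficient along this line proves (ii).
\end{proof}

\section{The Rademacher expansion}\label{sect:4}

Let $u\geq m^6$ with $u\equiv r\pmod{24}$, and put $\nu=u/24$. The coefficients of a weakly holomorphic modular form of negative weight are given by a convergent series in terms of its principal parts \cite{RZ}, \cite{Zu}. For $F$ it reads
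\begin{equation}\label{eq:rad}
c_F(\nu)=i^{-\kappa}\sum_{c\geq1}\ \sum_{\mu>0}A_c(\mu)\,B_c(\mu),
\end{equation}
where
\begin{align*}
A_c(\mu)&=\sum_{a\in(\Z/c\Z)^\times}v(\gamma)^r\beta_\gamma(\mu)\,e\Big(\frac{\mu d-\nu a}{c}\Big),\\
B_c(\mu)&=\frac{2\pi}{c}\Big(\frac\mu\nu\Big)^{(\kappa+1)/2}I_{\kappa+1}\Big(\frac{4\pi\sqrt{\mu\nu}}{c}\Big).
\end{align*}
Here $\gamma\in\SL_2(\Z)$ is any matrix with first column $(a,c)^t$. The summand of $A_c(\mu)$ does not change if $\gamma$ is multiplied by $\smat1101$ on either side. In terms of the hypergeometric series $\Phi(z)=\sum_{l\geq0}z^l/(l!\,(\kappa+2)_l)$ we have
\begin{equation}\label{eq:B}
B_c(\mu)=\frac{2\pi}{c}\cdot\frac{(2\pi\mu/c)^{\kappa+1}}{\Gamma(\kappa+2)}\,\Phi\Big(\frac{4\pi^2\mu\nu}{c^2}\Big).
\end{equation}

\begin{lemma}\label{lem:tail}
If $u$ exceeds an absolute constant, the terms of \eqref{eq:rad} with $c>2\pi\sqrt{\mu\nu}$ contribute less than $1/4$ in absolute value.
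\end{lemma}

\begin{proof}
By Theorem \ref{thm:polar}, only $O(M^3)$ values of $\mu$ occur, all of them are $\ll m$, and $|A_c(\mu)|\leq c\,(Cm)^{\kappa+2}$. For the terms in question the argument of $\Phi$ is less than $1$. By \eqref{eq:B}, their sum is
\[
\ll M^3\sqrt{mu}\,(Cm)^{\kappa+2}\Big(\frac{Cm}{u}\Big)^{(\kappa+1)/2}
\ll u\,\Big(\frac{Cm^3}{u}\Big)^{(\kappa+1)/2}.
\]
This tends to $0$ uniformly, since $m^3\leq u^{1/2}$ and $\kappa>44$.
\end{proof}

\subsection{The exponential sums}
For $A,B\in\Z$ we put
\[
S_c(A,B)=\frac1{24^2}\sum_{\substack{a,d\bmod24c\\ ad\equiv1\ (c)}}v(\gamma)^r\,e\Big(\frac{Aa+Bd}{24c}\Big),
\]
where $b=(ad-1)/c$. If $Q\mid c$, the only exponent is $\mu=m/24$, and
\begin{equation}\label{eq:Amain}
A_c(m/24)=S_c(-u,m).
\end{equation}
If $Q\nmid c$, we regard $\beta_\gamma(\mu)$ as a function of $d$ modulo $Q$, extended by zero when $c$ and $d$ are both even, and expand it as $\sum_{\xi\bmod Q}\hat\beta_{c,\xi}(\mu)e(\xi d/Q)$. Averaging over $a$ modulo $24c$ and $d$ modulo $24Qc$, we find
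\begin{equation}\label{eq:Aother}
A_c(\mu)=\sum_{\xi}\hat\beta_{c,\xi}(\mu)\,S_c\big(-u,\,24(\mu+\xi c/Q)\big).
\end{equation}
The sum runs over those $\xi$ modulo $Q$ for which the second argument is an integer.

We freely use that arithmetic operations, square roots, $\pi$ and the exponential function can be evaluated to $P$ bits in time $P(\log P)^{O(1)}$, see \cite{BZ}. All precisions below satisfy $\log u\leq P\leq u^{O(1)}$. Let $\sigma(c)$ be the largest prime whose square divides $c$, and $\sigma(c)=1$ if $c$ is squarefree. Then
\begin{equation}\label{eq:sigma}
\sum_{c\leq T}\sigma(c)\ll T\log 2T,\qquad\sum_{c\leq T}\frac{\sigma(c)}c\ll(\log 2T)^2 .
\end{equation}

\begin{lemma}\label{lem:salie}
Let $c,|A|,|B|\leq u^{O(1)}$. Given the factorization of $c$ and a quadratic non-residue modulo each odd prime factor, $S_c(A,B)$ can be computed with error at most $2^{-P}$ in time $\tO(\sigma(c)P)$.
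\end{lemma}

\begin{proof}
Let $c_1$ be the part of $c$ which is prime to $6$. We use the explicit formula for $v$ in \cite[Chapter 4]{Kn}, quadratic reciprocity, and the fact that $r$ is odd. They show that for fixed $c$ the value $v(\gamma)^r$ is $\leg d{c_1}$ times an explicit function of $(a,b,d)$ modulo $24$. Fixing $b$ modulo $24$ amounts to fixing $ad$ modulo $24c$. The classes of $a$ and $d$ modulo $24$ can be detected by additive characters.

By the Chinese remainder theorem, $S_c(A,B)$ is therefore a linear combination of boundedly many products of local sums, indexed by the prime powers $\ell^\rho$ exactly dividing $24c$. If $\ell\nmid c$, the local sum has bounded length. Otherwise it has the form
\[
\sum_{d\in(\Z/\ell^\rho\Z)^\times}\chi(d)\,e\Big(\frac{A'd^{-1}+B'd}{\ell^\rho}\Big),
\]
where $\chi=\leg{\cdot}{\ell}^\rho$ for $\ell\geq5$, and $\chi=1$ for $\ell\leq3$.

If $\ell\geq5$ and $\rho=1$, this is a Sali\'e sum, see \cite[Chapter 12]{IK}. It vanishes if $\ell$ divides both $A'$ and $B'$. Otherwise we may assume by symmetry that $\ell\nmid B'$, and it equals the quadratic Gauss sum times
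\[
\leg{B'}{\ell}\sum_{y^2\equiv A'B'\ (\ell)}e(2y/\ell).
\]
The square roots are found by the Tonelli--Shanks algorithm.

In the remaining cases $\ell\leq3\sigma(c)$. Cancelling common factors $\ell$ from $A'$, $B'$ and the modulus, we reach either a sum of length less than $\ell$, or a sum with $\rho\geq2$ and $\ell\nmid\gcd(A',B')$. In the second case we substitute $d=d_0(1+\ell^{\lceil\rho/2\rceil}y)$ and sum over $y$. Only those $d_0$ modulo $\ell^{\lceil\rho/2\rceil}$ survive which satisfy $B'd_0^2\equiv A'$ modulo $\ell^{\lfloor\rho/2\rfloor}$. There are at most $4\ell$ of them, and they can be found digit by digit in time $\tO(\ell)$. Throughout, $O(\log u)$ guard bits suffice.
\end{proof}

\subsection{The Bessel functions}
The function $I_{\kappa+1}$ is elementary, but its closed form has about $\kappa$ terms, and using it would cancel our gain. Instead we use the bit-burst method of \cite{CC}, see also \cite[Section 4.9]{BZ}. We include the argument, since we need it uniformly in $\kappa$.

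\begin{lemma}\label{lem:bessel}
Let $1\leq z\leq P^2$ be given to $\tO(P)$ bits. Then $\Phi(z)$ can be computed with relative error at most $2^{-P}$ in time $\tO(P)$.
\end{lemma}

\begin{proof}
On the positive real axis we have $0\leq\Phi^{(l)}\leq\Phi$ and
\begin{equation}\label{eq:rec}
z\Phi^{(l+2)}+(\kappa+2+l)\Phi^{(l+1)}=\Phi^{(l)} .
\end{equation}
Let $L=\lceil\log_2(4\kappa+12)\rceil$, and let $z_i$ be $z$ rounded down to $2^iL$ binary places. We work with precision $P'=P+O(\log^2u)$. The first $O(P')$ terms of the defining series give $\Phi(z_0)$ and $\Phi'(z_0)$. They can be summed by binary splitting in time $\tO(P)$.

To pass from $z_i$ to $z_{i+1}$, we need $O(P'/2^i)$ terms of the Taylor series of $\Phi$ and $\Phi'$. By \eqref{eq:rec}, the truncated series are rational linear combinations of $\Phi(z_i)$ and $\Phi'(z_i)$. Their coefficients are entries of a product of $O(P'/2^i)$ matrices of bounded size, whose entries are rational numbers of length $\tO(2^i)$. Binary splitting computes them in time $\tO(P)$.

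Since $z_i\geq1$, any solution $(y_l)$ of the recurrence \eqref{eq:rec} at $z_i$ with $|y_0|,|y_1|\leq1$ satisfies $|y_l|\leq(\kappa+3)^l\,l!$. As $z_{i+1}-z_i\leq1/(4\kappa+12)$, the above coefficients are $O(\kappa)$. So each step loses $O(\log u)$ bits. After $O(\log u)$ steps we have $z-z_i\leq2^{-P'}$, and we stop.
\end{proof}

\section{The algorithm}\label{sect:5}

We first compute the principal parts. Let $R=\Z[e(1/24Q),1/2]$.

\begin{lemma}\label{lem:pre}
The $O(M^4)$ numbers $\hat\beta_{c,\xi}(\mu)$, with $c\not\equiv0$ and $\xi$ taken modulo $Q$, lie in $R$. They can be computed exactly in time $\tO(m^3)$, each being given by $O(M)$ coordinates of length $\tO(m)$.
\end{lemma}

\begin{proof}
Only indices with $|\lambda|\leq m$ occur in $F$. Each such $b_\lambda$ is a product of $O(m)$ factors $\eta(2^i\tau)^{\pm1}$ with $2^i\mid Q$. By Cauchy's estimate on $|q|=1/2$, the first $m$ coefficients of $D/b_\lambda$ have length $O(m)$. So $\alpha_\lambda$, which is one of them, is obtained by fast power series arithmetic in time $\tO(m^2)$.

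By the transformation law of $\eta$, the expansion of $b_\lambda$ at $\gamma\infty$ is a power of $q$, times a root of unity and a power of $\sqrt2$, times a power series in $q^{1/Q}$ over $\Z[e(1/Q)]$. By the proof of Theorem \ref{thm:polar}(i), we need $O(M^3)$ terms of this series. The same estimate shows that their coordinates have length $\tO(m+M^3)=\tO(m)$. Each series thus costs $\tO(M^4m)$, and there are $O(mM^2)$ triples $(\lambda,c,d)$ with $c,d$ taken modulo $Q$. The total, including the finite Fourier transforms in $d$, is $\tO(M^6m^2)$, which is $\tO(m^{5/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:faber}]
We may assume that $u\equiv r\pmod{24}$ and that $u$ is large. We compute the sum of the terms of \eqref{eq:rad} with $c\leq2\pi\sqrt{\mu\nu}$, with an error less than $1/4$. By Lemma \ref{lem:tail}, rounding gives the integer $c_F(\nu)$, and \eqref{eq:cong} gives $a(m,u)$. For all these terms we have $\mu\leq\nu$, and hence
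\begin{equation}\label{eq:size}
0<c\,B_c(\mu)\leq2\pi\exp\big(4\pi\sqrt{\mu\nu}/c\big).
\end{equation}
Moreover $|S_c(A,B)|\leq c$.

We will see that each $c$ that occurs is a power of $2$ times an integer $c'\leq T$, where $T\ll\sqrt{mu}/M$. A sieve factors all these integers in time $\tO(T)$. The least quadratic non-residues modulo all odd primes up to $T$ are found by trial in time $\tO(T)$, since their mean value is bounded \cite{Er}. The constants $\pi$ and $\Gamma(\kappa+2)$ are computed once, to the largest precision needed, which is $\tO(T)$.

\emph{The cusp $\infty$.} Here $\mu=m/24$ and $c=Qc'$ with $c'\ll\sqrt{mu}/M$. By \eqref{eq:Amain} and \eqref{eq:size}, it suffices to evaluate the term with a precision
\[
P\asymp\frac{\sqrt{mu}}{Mc'}+\log u .
\]
By \eqref{eq:B} and Lemmas \ref{lem:salie} and \ref{lem:bessel}, this takes time $\tO(\sigma(c')P)$. By \eqref{eq:sigma}, all these terms together cost $\tO(\sqrt{mu}/M)$.

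\emph{The other cusps.} Write $c=gc'$ with $g=\gcd(c,M)$. Theorem \ref{thm:polar}(i) gives $\sqrt{\mu\nu}/c\ll\sqrt u/c'$, and in particular $c'\ll\sqrt u$. For each $c$ there are $O(M^3)$ pairs $(\mu,\xi)$ in \eqref{eq:Aother}. By Theorem \ref{thm:polar}(ii) and \eqref{eq:size}, a precision
\[
P\asymp\frac{\sqrt u}{c'}+M\log u
\]
suffices. Using Lemma \ref{lem:pre}, we tabulate all $\hat\beta_{c,\xi}(\mu)$ to $\tO(\sqrt u)$ bits, in time $\tO(m^3+M^5\sqrt u)$. There are $k+1$ values of $g$, so by Lemmas \ref{lem:salie} and \ref{lem:bessel} the terms themselves cost
\[
\tO\Big(M^3\sum_{c'\ll\sqrt u}\sigma(c')\Big(\frac{\sqrt u}{c'}+M\Big)\Big)=\tO(M^4\sqrt u).
\]

We add the terms in order of increasing precision, so that the additions cost no more than the evaluations. The running time is
\[
\tO\Big(\frac{\sqrt{mu}}M+M^5\sqrt u+m^3\Big)=\tO\big(m^{5/12}u^{1/2}\big),
\]
because $M\asymp m^{1/12}$ and $m^3\leq u^{1/2}$.
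\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $m=1$ we use \cite{Jo}. Otherwise $m\geq5$ is odd, and $u=N/m\geq m^6$. The assertion follows from Proposition \ref{prop:faber} and Theorem \ref{thm:faber}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By trial division we find the largest prime $m\leq N^{1/7}$ which divides $N=24n-1$ exactly once. If there is none, we put $m=1$. Then we apply Theorem \ref{thm:main}.

We may assume that $\delta<1/200$. Let $T$ be large, let $T^{7/8}\leq n\leq T$, and put $I=[T^{13\delta},T^{1/8}]$. If some prime of $I$ divides $N$ exactly once, the running time is $\tO(n^{1/2}T^{-13\delta/12}+n^{1/7})$, which is less than $n^{1/2-\delta}$. By the upper bound sieve \cite[Chapter 6]{IK}, the number of $n\leq T$ for which $N$ has no prime factor in $I$ is
\[
\ll T\prod_{\ell\in I}\Big(1-\frac1\ell\Big)\ll\delta T .
\]
Only $o(T)$ values of $n$ have $\ell^2\mid N$ for some prime $\ell\in I$.
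\end{proof}

\section{Generalizations}\label{sect:6}

\subsection{The $j$-function}
Theorem \ref{thm:faber} also applies to the coefficients of $j=\sum c_j(N)q^N$.

\begin{corollary}
Let $N=mu$, where $m$ is odd and coprime to $u$, and assume that $3u\geq(3m)^6$. Given $m$ and $u$, the parity of $c_j(N)$ can be computed deterministically in time $\tO(N^{1/2}m^{-1/12})$.
\end{corollary}

\begin{proof}
The function $j(3\tau)$ reduces to $f^3$. The polynomial in $j$ of the form $q^{-m}+O(q)$ is obtained from $j-744$ by the $m$-th Hecke operator, and its $u$-th coefficient is $m\,c_j(mu)$. Hence $c_j(N)\equiv a(3m,3u)\pmod2$.
\end{proof}

\subsection{Open cases}
The cusps different from $\infty$ contribute terms with about $\sqrt u$ digits, whatever the value of $M$. This is why we need a factorization of $24n-1$. It remains open whether there is a $\delta>0$ such that the parity of $p(n)$ can be computed in time $O(n^{1/2-\delta})$ for every $n$.

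The modulus $2$ was used to pass between integral weight, where all Hecke operators are available, and half-integral weight, where the exponential sums are explicit. We do not know an analogue of Corollary \ref{cor:main} for $p(n)$ modulo $3$ or $4$.

\end{document}
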